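\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\setlist[enumerate]{font=\normalfont}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rL}{\mathrm{L}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sR}{\mathcal{R}}
\newcommand{\vE}{v_{\mathrm{E}}}
\newcommand{\dt}{\partial_t}
\newcommand{\dz}{\partial_z}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\nablaH}{\nabla_{\rH}}
\newcommand{\DeltaH}{\Delta_{\rH}}
\newcommand{\divH}{\operatorname{div}_{\rH}}
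\renewcommand{\Re}{\operatorname{Re}}

\title{A short proof of convergence, stability and instability\\ for the Ekman spiral in primitive equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Binz's theorem on the Ekman spiral in the wind-driven, rotating 3D primitive equations. The spiral attracts all $\rH^1$-data exponentially if the numerical abscissa of the linearization is negative. It is nonlinearly stable if the spectral bound is negative, and nonlinearly unstable if the spectral bound is positive. The nonlinear part of the proof uses one bilinear estimate, one contraction and, apart from the energy identity, one multiplier. It also gives global strong solutions for all values of the parameters.
\end{abstract}

\noindent\textbf{R\'esum\'e.} \emph{Nous donnons une preuve courte et autonome du th\'eor\`eme de Binz sur l'attraction globale, la stabilit\'e et l'instabilit\'e de la spirale d'Ekman pour les \'equations primitives. Elle fournit aussi des solutions fortes globales pour toutes les valeurs des param\`etres.}

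\section{Introduction}\label{sec:intro}

A steady wind over a rotating ocean drives a current whose direction turns with depth. We are concerned with the question of whether other motions settle down to this current. The ocean occupies $\Omega:=\T^2\times(-h,0)$, with surface $\Gamma_u:=\T^2\times\{0\}$ and bottom $\Gamma_b:=\T^2\times\{-h\}$. Its velocity $u=(v,w)$, with horizontal part $v=(v_1,v_2)$, and its pressure $\pi$ obey the \emph{primitive equations}
\begin{equation}\tag{PE}\label{eq:pe}
\left\{
\begin{aligned}
\dt v-\nu_{\rH}\DeltaH v-\nu_z\dz^2v+u\cdot\nabla v+\frac1{\rho_0}\nablaH\pi+fv^\perp&=0,\\
\dz\pi+\rho_0g&=0,\\
\operatorname{div}u&=0.
\end{aligned}
\right.
\end{equation}
The constants $\nu_{\rH},\nu_z,\rho_0,g,h$ are positive, $f\in\R$ is the Coriolis parameter, and $v^\perp:=(-v_2,v_1)$. Operators with index $\rH$ act in the horizontal variables $(x,y)$. Given a wind stress $\tau\in\R^2$ and a geostrophic flow $v_g\in\R^2$, we impose $v(0)=v_0$ and
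\begin{equation}\label{eq:bc}
\dz v=\tau\ \text{ on }\Gamma_u,\qquad v=v_g\ \text{ on }\Gamma_b,\qquad w=0\ \text{ on }\Gamma_u\cup\Gamma_b.
\end{equation}
The \emph{Ekman spiral} is the profile $\vE=\vE(z)$ determined by
\begin{equation}\tag{Ekman}\label{eq:ekman}
\nu_z\dz^2\vE=f\vE^\perp,\qquad \dz\vE(0)=\tau,\qquad \vE(-h)=v_g.
\end{equation}

This profile goes back to Ekman \cite{Ekm}. For the Navier--Stokes equations, its stability was studied in \cite{HHMS,GS} and its instability in \cite{FS}.

For the primitive equations, local strong solutions were constructed by Guill\'en-Gonz\'alez, Masmoudi and Rodr\'iguez-Bellido \cite{GMR}. Global existence for large data is due to Cao and Titi \cite{CT}, see also Kobelkov \cite{Kob}, and to Kukavica and Ziane \cite{KZ} for a no-slip bottom. Hieber and Kashiwabara \cite{HK} treated the no-slip case by coupling estimates for $\dz v$ and for the barotropic and baroclinic modes. With periodic boundary conditions the $\rL^4$-norm of the whole velocity can be estimated directly, see Cao, Li and Titi \cite{CLT} and Li and Titi \cite{LT}. Recently Kashiwabara \cite[Section~3.1]{Kas} coupled this estimate with the one for $\dz v$ in the no-slip case, as a first step towards single exponential $\rH^1$-bounds. His setting has neither wind nor rotation.

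Binz \cite{Bin} described the dynamics of \eqref{eq:pe}, \eqref{eq:bc} through the spectral bound $s(A)$ and the numerical abscissa $\alpha$ of the linearization $A$ at $\vE$:
\begin{itemize}
\item for $\alpha<0$ all solutions tend to $\vE$ at an exponential rate;
\item for $s(A)<0\le\alpha$ the solutions starting near $\vE$ do so;
\item for $s(A)>0$ the equilibrium $\vE$ is unstable.
\end{itemize}
His local theory rests on a bounded $\mathcal H^\infty$-calculus, on the theory of critical spaces \cite{PSW} and on the principle of linearized instability \cite{PS}. For large data he follows \cite{HK}. The energy inequality is succeeded by four more estimates, for $\dz v$, for the two modes and for the $\rH^1$-norm, and the flow is then restarted at a time when it is close to $\vE$. Adapting the estimate of \cite{Kas} would remove the splitting into modes, but would leave the other steps in place.

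In this article we prove the whole theorem without these abstract theories, without an $\rH^1$-energy estimate and without waiting for the solution to become small. There are three simplifications.

First, the difference $v_d:=v-\vE$ vanishes at the bottom. Therefore \emph{both} parts of the nonlinearity are bounded by the same product, a norm of $\nablaH v_d$ times a norm of $\dz v_d$. Once $\dz v_d$ is under control, the nonlinearity can be absorbed in the exponentially weighted linear estimate. This single step excludes blow-up and gives the decay rate.

Second, $\dz v_d$ is controlled with a single multiplier. The pressure, the Coriolis force and the terms containing $\vE$ are treated as one force, whose supremum over each water column is bounded in $\rL^2(\T^2)$ by the dissipation. No cancellation in this force is used.

Third, local existence, stability and instability follow from the same contraction lemma, applied on $(0,T)$, on $(0,\infty)$ and on $(-\infty,0)$.

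Several ideas are borrowed. The functional in Lemma~\ref{lem:key} is, up to a weight, that of \cite[Section~3.1]{Kas}, which is the closest earlier estimate. We bound the cubic term as Li and Titi \cite[Proposition~3.2]{LT} bound their pressure term. This avoids the decomposition of the pressure and the Calder\'on--Zygmund inequality used in \cite{Kas}. Anisotropic product estimates go back to \cite{GMR}, and the fact that $\dz v$ governs regularity to \cite{GR}. Absorption in a maximal regularity estimate is the usual route to Serrin-type criteria, cf.\ \cite{PSW}. The linear estimate follows de Simon \cite{dS}. For instability we construct one trajectory on the unstable manifold, as in \cite{JS,ABC}. None of the results of these papers is assumed. We use only textbook facts on Sobolev spaces, on operators in Hilbert space and on the Fourier transform.

Section~\ref{sec:main} states the theorem, and Section~\ref{sec:ekman} derives the equation for $v_d$. Section~\ref{sec:local} contains the linear theory, the contraction and its three applications. Large data are treated in Section~\ref{sec:global}. A formula for $\vE$ is recorded in Appendix~\ref{sec:app}.

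\section{Main result}\label{sec:main}

We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and the scalar product of $\rL^2(\Omega)$, and set
\[
\bar v:=\frac1h\int_{-h}^0v\dd z,\qquad
w(v):=-\int_{-h}^z\divH v\dd z',\qquad
\Delta_\nu:=\nu_{\rH}\DeltaH+\nu_z\dz^2,
\]
as well as $\nu:=\min\{\nu_{\rH},\nu_z\}$. The spaces
\begin{align*}
X_0&:=\rL^2_{\bar\sigma}(\Omega)=\{v\in\rL^2(\Omega)^2:\divH\bar v=0\},\\
V&:=\{v\in\rH^1(\Omega)^2\cap X_0:v|_{\Gamma_b}=0\},\\
X_1&:=\{v\in\rH^2(\Omega)^2\cap V:\dz v|_{\Gamma_u}=0\}
\end{align*}
carry the norms of $\rL^2$, $\rH^1$ and $\rH^2$. Let $\sP$ be the orthogonal projection onto $X_0$. The \emph{hydrostatic Ekman--Stokes operator} is
\[
Av:=\sP(\Delta_\nu v+Lv),\quad v\in X_1,\qquad\text{where}\quad Lv:=-\vE\cdot\nablaH v-w(v)\,\dz\vE-fv^\perp.
\]
On the complexified spaces we define
\[
s(A):=\sup\{\Re\lambda:\lambda\in\sigma(A)\},\qquad
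\alpha:=\sup\{\Re\langle Av,v\rangle:v\in X_1,\ \|v\|=1\}.
\]
A datum $v_0$ is \emph{admissible} if $v_0\in\rH^1(\Omega)^2\cap X_0$ and $v_0=v_g$ on $\Gamma_b$. A solution on $[0,T)$ is \emph{strong} if $v\in\rH^1(0,T';\rL^2)\cap\rL^2(0,T';\rH^2)$ for all $T'<T$.

The following statement contains \cite[Theorem~2.1]{Bin}.

\begin{thm}[Convergence, stability and instability]\label{thm:main}
For every admissible $v_0$, problem \eqref{eq:pe}, \eqref{eq:bc} has a unique strong solution $v$ on $[0,\infty)$.
\begin{enumerate}[(a)]
\item Let $\alpha<0$. Then $s(A)<0$, and for every admissible $v_0$
\begin{equation}\label{eq:class}
v\in\mathrm{BUC}(\R_+;\rH^1\cap X_0),\qquad v-\vE\in\rH^1(\R_+;\rL^2)\cap\rL^2(\R_+;\rH^2).
\end{equation}
Moreover, for each $\omega\in(s(A),0)$ there is $C=C(\omega,v_0)$ with
\begin{equation}\label{eq:decay}
\|v(t)-\vE\|_{\rH^1}\le Ce^{\omega t},\qquad t\ge0.
\end{equation}
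\item Let $s(A)<0$. There are $r,M>0$ such that \eqref{eq:class}, \eqref{eq:decay} and
\[
\sup_{t\ge0}\|v(t)-\vE\|_{\rH^1}\le M\|v_0-\vE\|_{\rH^1}
\]
hold for all admissible $v_0$ with $\|v_0-\vE\|_{\rH^1}<r$.
\item Let $s(A)>0$. There is $\varepsilon>0$ such that for each $\delta>0$ one can find an admissible $v_0$ and a time $t_0>0$ with
\[
\|v_0-\vE\|_{\rH^1}<\delta,\qquad\|v(t_0)-\vE\|_{\rH^1}\ge\varepsilon.
\]
\end{enumerate}
\end{thm}

In the proofs, $C$ depends only on the physical parameters, and $C_\omega$ also on $\omega$. Neither depends on the time interval.

\section{Ekman spiral}\label{sec:ekman}

The profile $\vE$ is smooth on $[-h,0]$, see Appendix~\ref{sec:app}, and independent of $(x,y)$. Hence $\vE\in X_0$, $w(\vE)=0$ and $\vE\cdot\nablaH\vE=0$. By \eqref{eq:ekman} it is a steady solution, with pressure $-\rho_0gz$. A datum $v_0$ is admissible exactly when $v_0-\vE\in V$.

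\emph{From now until the proof of Theorem~\ref{thm:main}, the letter $v$ stands for the difference $v_d$, and $u:=(v,w(v))$.} Incompressibility and the boundary condition for $w$ mean that $v\in X_0$ and $w=w(v)$. The hydrostatic balance means that $\pi=-\rho_0gz+\rho_0p(t,x,y)$. Thus \eqref{eq:pe}, \eqref{eq:bc} become
\begin{equation}\label{eq:diff}
\dt v=\Delta_\nu v-u\cdot\nabla v+Lv-\nablaH p,\qquad v(t)\in X_1\ \text{ for a.e. }t.
\end{equation}

The space $X_0$ contains all fields with vertical mean zero, so $(1-\sP)\psi=(1-\sP)\bar\psi$. By the Helmholtz decomposition on $\T^2$, its orthogonal complement is $\{\nablaH p:p\in\rH^1(\T^2)\}$. Consequently \eqref{eq:diff} is equivalent to
\begin{equation}\label{eq:acp}
\dt v-Av=F(v,v),\qquad F(v,v'):=-\sP\bigl(v'\cdot\nablaH v+w(v)\,\dz v'\bigr),
\end{equation}
with the pressure given by
\begin{equation}\label{eq:p}
\nablaH p=(1-\sP)\bigl(\nu_z\dz^2v+Lv-\overline{u\cdot\nabla v}\bigr).
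\end{equation}
Here we used $\DeltaH v\in X_0$. Note the order of the arguments of $F$: all horizontal derivatives fall on the first one.

Let $\|\psi\|_{\rL^2_z}$ denote the $\rL^2(-h,0)$-norm of $\psi(x,y,\cdot)$, which is a function on $\T^2$. Integration from the bottom gives, for $v\in V$, the pointwise bounds
\begin{equation}\label{eq:column}
|v|\le C\|\dz v\|_{\rL^2_z},\qquad |w(v)|\le C\|\nablaH v\|_{\rL^2_z}.
\end{equation}
The Ekman spiral enters our estimates only through
\begin{equation}\label{eq:L}
|Lv|\le C\bigl(|v|+|\nablaH v|+|w(v)|\bigr),\qquad\text{whence}\qquad\|Lv\|\le C\|\nabla v\|\quad(v\in V).
\end{equation}
Integration by parts and Young's inequality now give
\begin{equation}\label{eq:garding}
\Re\langle Av,v\rangle\le-\frac\nu2\|\nabla v\|^2+C\|v\|^2,\qquad v\in X_1.
\end{equation}
In particular $\alpha<\infty$.

\section{Local wellposedness, stability and instability}\label{sec:local}

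We begin with the principal part of $A$. Its $\rH^2$-regularity is known, cf.\ \cite{Zia,HK}, and has a short proof in the present geometry.

\begin{lem}[Hydrostatic Stokes operator]\label{lem:stokes}
The operator $S:=-\sP\Delta_\nu$ with domain $X_1$ is self-adjoint and positive definite on $X_0$. Moreover $D(S^{1/2})=V$ with equivalent norms, and $\|v\|_{\rH^2}\le C\|Sv\|$.
\end{lem}

\begin{proof}
Fix $\chi\in C_c^\infty(-h,0)$ with $\bar\chi=1$. The space $V$ contains $\psi-\chi\bar\psi$ for $\psi\in C_c^\infty(\Omega\cup\Gamma_u)^2$, and it contains $\chi b$ for smooth solenoidal $b$ on $\T^2$. Writing $v=(v-\chi\bar v)+\chi\bar v$, we see that $V$ is dense in $X_0$. The symmetric form $\nu_{\rH}\langle\nablaH v,\nablaH\varphi\rangle+\nu_z\langle\dz v,\dz\varphi\rangle$ is bounded and coercive on $V$. It therefore defines a positive definite self-adjoint operator $S'$ with form domain $V$. Integration by parts shows that $S'$ extends $S$.

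It remains to show that $S'v=q$ implies $v\in X_1$ and $\|v\|_{\rH^2}\le C\|q\|$. Testing with $v$, and with the horizontal Fourier truncations of $-\DeltaH v$, gives $\|v\|_{\rH^1}+\|\nabla\nablaH v\|\le C\|q\|$. Testing with $\psi-\chi\bar\psi$ gives
\[
\nu_z\langle\dz v,\dz\psi\rangle=\langle q+\nu_{\rH}\DeltaH v,\psi-\chi\bar\psi\rangle+\nu_z\langle\dz v,\chi'\bar\psi\rangle.
\]
The right side is bounded by $C\|q\|\|\psi\|$, so $\|\dz^2v\|\le C\|q\|$. Since $\psi$ is arbitrary on $\Gamma_u$, the same bound forces $\dz v|_{\Gamma_u}=0$.
\end{proof}

For an open interval $I$ let $\E(I):=\rH^1(I;X_0)\cap\rL^2(I;X_1)$. The trace theorem \cite[Chapter~1, Theorem~3.1]{LM} says that this space embeds continuously into the bounded continuous functions from $\bar I$ to $D(S^{1/2})=V$. We use the equivalent norm
\[
\|v\|_{\E(I)}:=\|\dt v\|_{\rL^2(I;X_0)}+\|v\|_{\rL^2(I;X_1)}+\sup_{t\in I}\|v(t)\|_{\rH^1}.
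\]
For $\omega\in\R$ the weighted spaces $\E_\omega(I)$ and $\F_\omega(I)$ are defined by
\[
\|v\|_{\E_\omega(I)}:=\|e^{-\omega t}v\|_{\E(I)},\qquad\|q\|_{\F_\omega(I)}:=\|e^{-\omega t}q\|_{\rL^2(I;X_0)}.
\]
We also need two facts on functions with values in a Hilbert space \cite[Section~1.8]{ABHN}. The normalized Fourier transform is unitary on $\rL^2(\R)$ (Plancherel). A function in $\rL^2(\R)$ vanishes for $t<0$ if and only if its transform is the boundary value, at $\lambda=i\xi$, of an element of the Hardy space $\mathcal H^2(\Re\lambda>0)$ (Paley--Wiener).

\begin{prop}[Weighted maximal regularity]\label{prop:mr}
The spectrum of $A$ consists of eigenvalues, and each right half-plane contains only finitely many of them. In particular $s(A)\le\alpha$. For $\omega>s(A)$ the following holds.
\begin{enumerate}[(i)]
\item There is a bounded linear map $\sR\colon\F_\omega(\R)\to\E_\omega(\R)$ with $(\dt-A)\sR q=q$. If $q$ vanishes for $t<0$, then $\sR q$ vanishes for $t\le0$.
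\item For $0<T\le\infty$, $a\in V$ and $q\in\F_\omega(0,T)$, the problem $\dt v-Av=q$, $v(0)=a$ has a unique solution in $\E_\omega(0,T)$, and
\begin{equation}\label{eq:mr}
\|v\|_{\E_\omega(0,T)}\le C_\omega\bigl(\|a\|_{\rH^1}+\|q\|_{\F_\omega(0,T)}\bigr).
\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
For any $\omega\in\R$ write $A-\omega=-S+K$. By \eqref{eq:L}, the operator $K:=\sP L-\omega$ is bounded from $V$ to $X_0$. Let $\Re\lambda\ge0$. Since $|\lambda+\mu|\ge\max\{|\lambda|,\mu\}$ for $\mu>0$, the spectral theorem gives
\[
\|\lambda(\lambda+S)^{-1}\|\le1,\qquad\|S(\lambda+S)^{-1}\|\le1,\qquad\|K(\lambda+S)^{-1}\|\le C_\omega|\lambda|^{-1/2}
\]
in the operator norm of $X_0$. For large $|\lambda|$, a Neumann series shows that
\[
R(\lambda):=(\lambda+\omega-A)^{-1}=(\lambda+S)^{-1}\bigl(1-K(\lambda+S)^{-1}\bigr)^{-1}
\]
exists and satisfies
\begin{equation}\label{eq:resolvent}
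|\lambda|\,\|R(\lambda)q\|+\|R(\lambda)q\|_{\rH^2}\le C_\omega\|q\|.
\end{equation}
So $A$ has compact resolvent, and its spectrum is bounded in each right half-plane. This proves the assertions on the spectrum.

Now let $\omega>s(A)$. Then $R$ is holomorphic near every point of $\{\Re\lambda\ge0\}$, with values in $\mathcal L(X_0,X_1)$. By compactness, \eqref{eq:resolvent} extends to this whole half-plane. Define $e^{-\omega t}\sR q$ by applying the Fourier multiplier $R(i\xi)$ to $e^{-\omega t}q$. Then (i) follows from the theorems of Plancherel and Paley--Wiener. As $A$ is real, $\sR$ preserves real functions.

For (ii) put $v^0:=e^{t(\omega-S)}a$, so that $(\dt-A)v^0=-Kv^0$. From $\int_0^\infty\|Se^{-tS}a\|^2\dd t=\frac12\|S^{1/2}a\|^2$ we get $\|v^0\|_{\E_\omega(\R_+)}\le C\|a\|_{\rH^1}$. Extend $q+Kv^0$ by zero outside $(0,T)$. Then $v:=v^0+\sR(q+Kv^0)$ is a solution satisfying \eqref{eq:mr}. Uniqueness follows from \eqref{eq:garding} and Gronwall's inequality.
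\end{proof}

We write $e^{tA}a$ for the solution with $q=0$. Nonlinear terms will be measured by
\[
[\psi]:=\bigl\|\,\|\psi\|_{\rL^2_z}\bigr\|_{\rL^4(\T^2)},\qquad[\psi]_I:=\Bigl(\int_I[\psi(t)]^4\dd t\Bigr)^{1/4}.
\]

\begin{lem}[Bilinear bound]\label{lem:bilinear}
For $\psi\in\rH^1(\Omega)$ and $v,v'\in X_1$,
\begin{equation}\label{eq:lady}
[\psi]^2\le C\|\psi\|\,\|\psi\|_{\rH^1},\qquad\|F(v,v')\|\le C[\nablaH v]\,[\dz v'].
\end{equation}
For time-dependent fields and $\omega=\omega_1+\omega_2$,
\begin{equation}\label{eq:bilinear}
\begin{aligned}
\|F(v,v')\|_{\F_\omega(I)}&\le C[e^{-\omega_1t}\nablaH v]_I\,[e^{-\omega_2t}\dz v']_I,\\
{}[e^{-\omega t}\nabla v]_I&\le C\|v\|_{\E_\omega(I)}.
\end{aligned}
\end{equation}
\end{lem}

\begin{proof}
Minkowski's inequality and Ladyzhenskaya's inequality on $\T^2$ give
\[
[\psi]^2\le\int_{-h}^0\|\psi\|_{\rL^4(\T^2)}^2\dd z\le C\int_{-h}^0\|\psi\|_{\rL^2(\T^2)}\|\psi\|_{\rH^1(\T^2)}\dd z\le C\|\psi\|\,\|\psi\|_{\rH^1}.
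\]
By \eqref{eq:column}, both $v'\cdot\nablaH v$ and $w(v)\dz v'$ have $\rL^2_z$-norm at most $C\|\nablaH v\|_{\rL^2_z}\|\dz v'\|_{\rL^2_z}$. H\"older's inequality on $\T^2$ completes the proof of \eqref{eq:lady}. Now \eqref{eq:bilinear} follows from H\"older's inequality in time and from $[\nabla v]^4\le C\|v\|_{\rH^1}^2\|v\|_{\rH^2}^2$.
\end{proof}

The next lemma corrects a solution of the linear equation to a solution of \eqref{eq:acp}.

\begin{lem}[Contraction]\label{lem:contraction}
For $\omega>s(A)$ there is $\eta_0>0$ with the following property. Let $I$ be an open interval on which $\omega t\le1$. Let $\ell$ belong to $\E(J)$ for all bounded intervals $J\subset I$, and suppose that
\[
\dt\ell=A\ell,\qquad\eta:=[e^{-\omega t/2}\nabla\ell]_I\le\eta_0.
\]
Then \eqref{eq:acp} has a solution $v$ on $I$ with $\|v-\ell\|_{\E_\omega(I)}\le C_\omega\eta^2$. If $I=(0,T)$ with $T\le\infty$, then $v(0)=\ell(0)$.
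\end{lem}

\begin{proof}
For $\theta\in\E_\omega(I)$ let $\Phi(\theta)$ be the restriction to $I$ of $\sR F(\ell+\theta,\ell+\theta)$, where the argument of $\sR$ is extended by zero. Since $\omega t\le1$ on $I$, we have $[e^{-\omega t/2}\nabla\theta]_I\le C\|\theta\|_{\E_\omega(I)}$. Apply \eqref{eq:bilinear} with $\omega_1=\omega_2=\omega/2$. On the closed ball of radius $\eta$ in $\E_\omega(I)$ we obtain
\[
\|\Phi(\theta)\|_{\E_\omega(I)}\le C_\omega\eta^2,\qquad
\|\Phi(\theta)-\Phi(\theta')\|_{\E_\omega(I)}\le C_\omega\eta\,\|\theta-\theta'\|_{\E_\omega(I)}.
\]
For $\eta\le\eta_0:=1/(2C_\omega)$, the map $\Phi$ is a contraction of this ball. Its fixed point $\theta$ gives the solution $v:=\ell+\theta$. The last assertion follows from Proposition~\ref{prop:mr}(i).
\end{proof}

\begin{prop}[Local wellposedness]\label{prop:local}
For each $a\in V$, equation \eqref{eq:acp} has a unique maximal solution $v$ with $v(0)=a$. It is defined on an interval $[0,T_+)$ with $T_+>0$ and lies in $\E(0,T)$ for all $T<T_+$.
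\end{prop}

\begin{proof}
Fix $\omega>s(A)$. Lemma~\ref{lem:contraction} applies to $\ell=e^{tA}a$ on $(0,T)$ for small $T$, because $\eta\to0$ as $T\to0$.

Suppose that two solutions $v,v'$ agree up to some time, which we translate to $0$. Their difference $d$ solves $\dt d-Ad=F(d,v)+F(v',d)$ with $d(0)=0$. By \eqref{eq:mr} and \eqref{eq:bilinear},
\[
\|d\|_{\E_\omega(0,T)}\le C_\omega\bigl([\nabla v]_{(0,T)}+[\nabla v']_{(0,T)}\bigr)\|d\|_{\E_\omega(0,T)}.
\]
For small $T$ this forces $d=0$ on $(0,T)$. Hence $v=v'$ as long as both exist, and the union of all solutions is the maximal one.
\end{proof}

\begin{prop}[Stability]\label{prop:stable}
Let $s(A)<0$. There are $r,M>0$ such that $a\in V$ and $\|a\|_{\rH^1}<r$ imply $T_+=\infty$ and $\|v\|_{\E(\R_+)}\le M\|a\|_{\rH^1}$.
\end{prop}

\begin{proof}
Fix $\omega\in(s(A),0)$, and take $I=\R_+$ and $\ell=e^{tA}a$. Then $\eta\le C\|\ell\|_{\E_\omega(\R_+)}\le C_\omega\|a\|_{\rH^1}$. For small $a$, Lemma~\ref{lem:contraction} gives a solution with $\|v\|_{\E_\omega(\R_+)}\le C_\omega\|a\|_{\rH^1}$. Finally $\E_\omega(\R_+)\hookrightarrow\E(\R_+)$, since $\omega<0$.
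\end{proof}

\begin{prop}[Instability]\label{prop:unstable}
Let $s:=s(A)>0$. Then \eqref{eq:acp} has a solution $v$ on $(-\infty,0]$, lying in $\E(-T,0)$ for all $0<T<\infty$, such that $v(0)\ne0$ and $\|v(t)\|_{\rH^1}\to0$ as $t\to-\infty$.
\end{prop}

\begin{proof}
By Proposition~\ref{prop:mr} there is an eigenvalue $\lambda$ with $\Re\lambda=s$. Choose an eigenfunction $\varphi$ with $\|\Re\varphi\|_{\rH^1}=1$. Take
\[
\omega=\tfrac32s,\qquad I=(-\infty,0),\qquad\ell=\kappa\Re(e^{\lambda t}\varphi),\quad\kappa>0.
\]
Since $e^{-\omega t/2}|e^{\lambda t}|=e^{st/4}$, we have $\eta\le C\kappa$. For small $\kappa$, Lemma~\ref{lem:contraction} gives a solution with
\[
\|v(t)-\ell(t)\|_{\rH^1}\le C\kappa^2e^{3st/2},\qquad t\le0.
\]
It tends to $0$ as $t\to-\infty$, and $\|v(0)\|_{\rH^1}\ge\kappa-C\kappa^2>0$ if $\kappa$ is small enough.
\end{proof}

\section{Global wellposedness and convergence}\label{sec:global}

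Let $v$ be a maximal solution from Proposition~\ref{prop:local}. We first show that one norm of $\dz v$ controls both its lifespan and its decay.

\begin{prop}[Continuation and decay criterion]\label{prop:criterion}
If $[\dz v]_{(0,T_+)}<\infty$, then $T_+=\infty$ and $v\in\E_\omega(\R_+)$ for every $\omega>s(A)$.
\end{prop}

\begin{proof}
Let $0\le t_0<T<T_+$. By \eqref{eq:mr}, translated in time, and by \eqref{eq:bilinear} with $\omega_2=0$,
\[
\|v\|_{\E_\omega(t_0,T)}\le C_\omega e^{-\omega t_0}\|v(t_0)\|_{\rH^1}+C_\omega[\dz v]_{(t_0,T_+)}\|v\|_{\E_\omega(t_0,T)}.
\]
Choose $t_0$ with $C_\omega[\dz v]_{(t_0,T_+)}\le\frac12$, absorb the last term, and let $T\to T_+$. This gives $v\in\E_\omega(0,T_+)$. If $T_+$ were finite, $v$ would have a limit in $V$ at $T_+$, and Proposition~\ref{prop:local} would extend it beyond $T_+$.
\end{proof}

To verify the criterion we use the cancellation law
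\begin{equation}\label{eq:cancel}
\langle u\cdot\nabla\psi,\psi\rangle=0\qquad\text{for }v\in X_1,\ \psi\in\rH^1(\Omega).
\end{equation}
For smooth $\psi$ it holds because $\operatorname{div}u=0$ and $w(v)=0$ on $\Gamma_u\cup\Gamma_b$. It extends by density, since $\||u||\psi|\|\le C[\nabla v][\psi]\le C\|v\|_{\rH^2}\|\psi\|_{\rH^1}$ by \eqref{eq:column} and \eqref{eq:lady}.

\begin{lem}[A priori estimate]\label{lem:key}
The quantities
\[
Y:=\frac14\|v\|_{\rL^4}^4+\frac{\nu^2}2\|\dz v\|^2,\qquad
D:=\Bigl(\bigl\||v||\nabla v|\bigr\|^2+\nu^2\|\nabla\dz v\|^2\Bigr)^{1/2}
\]
satisfy, almost everywhere on $(0,T_+)$,
\begin{equation}\label{eq:key}
Y'+\frac\nu4D^2\le C\|\nabla v\|^2\bigl(1+\|v\|^2Y\bigr).
\end{equation}
\end{lem}

\begin{proof}
We test \eqref{eq:diff} with
\[
\varphi:=|v|^2v-\nu^2\dz^2v.
\]
The function $Y$ is absolutely continuous on $[0,T]$ for $T<T_+$, with $Y'=\langle\dt v,\varphi\rangle$. For fields in $C^1([0,T];X_1)$ this is an integration by parts in $z$. The general case follows by density, as $\rH^1\hookrightarrow\rL^6$ makes $v\mapsto\varphi$ continuous from $\E(0,T)$ to $\rL^2(0,T;\rL^2)$. Hence
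\[
Y'=\langle\Delta_\nu v,\varphi\rangle-\langle u\cdot\nabla v,\varphi\rangle+\langle G,\varphi\rangle,\qquad G:=Lv-\nablaH p.
\]
We estimate the three terms at a time at which $v\in X_1\subset\rL^\infty$. The functions $v$, $\nablaH v$ and $|v|^2$ vanish on $\Gamma_b$, and $\dz v$ vanishes on $\Gamma_u$. Poincar\'e's inequality in $z$ therefore gives
\begin{equation}\label{eq:poincare}
\|v\|_{\rH^1}\le C\|\nabla v\|,\qquad\|\nabla v\|+\|\dz v\|_{\rH^1}+\bigl\||v|^2\bigr\|_{\rH^1}\le CD.
\end{equation}

\emph{The viscous term.} We have $\partial_jv\cdot\partial_j(|v|^2v)\ge|v|^2|\partial_jv|^2$ in each coordinate direction. Also $\langle\DeltaH v,\dz^2v\rangle=\|\nablaH\dz v\|^2$, as one sees by integrating by parts in $z$ in each horizontal Fourier mode. All boundary terms vanish, so
\[
\langle\Delta_\nu v,\varphi\rangle\le-\nu D^2.
\]

\emph{The transport term.} By \eqref{eq:cancel} with $\psi=|v|^2$, the cubic part of $\varphi$ contributes nothing. By \eqref{eq:cancel} with $\psi=\dz v$, we have $\langle w(v)\dz v,\dz^2v\rangle=-\langle v\cdot\nablaH\dz v,\dz v\rangle$. Thus
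\begin{align*}
-\langle u\cdot\nabla v,\varphi\rangle
&=\nu^2\langle v\cdot\nablaH v,\dz^2v\rangle-\nu^2\langle v\cdot\nablaH\dz v,\dz v\rangle\\
&\le\nu^2\int_\Omega|v||\nabla v||\nabla\dz v|\le\frac\nu2D^2.
\end{align*}

\emph{The force.} Integration by parts in $z$ gives $\overline{u\cdot\nabla v}=\overline{v\cdot\nablaH v+v\divH v}$. So \eqref{eq:p}, \eqref{eq:L} and \eqref{eq:poincare} yield $\|\nablaH p\|\le CD$. Integrating in $z$ and using the boundary conditions listed before \eqref{eq:poincare}, we bound each of $|v|$, $|\nablaH v|$ and $|w(v)|$ pointwise by $C\|\nabla\dz v\|_{\rL^2_z}$. By \eqref{eq:L}, the force therefore has a majorant independent of $z$:
\[
|G|\le m:=C\|\nabla\dz v\|_{\rL^2_z}+|\nablaH p|,\qquad\|m\|_{\rL^2(\T^2)}\le CD.
\]
Together with \eqref{eq:lady} and \eqref{eq:poincare}, this gives
\begin{align*}
|\langle G,|v|^2v\rangle|&\le\int_{\T^2}m\,\|v\|_{\rL^2_z}\bigl\||v|^2\bigr\|_{\rL^2_z}\le CD\,[v]\,[|v|^2]\\
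&\le CD^{3/2}\bigl(\|v\|\,\|\nabla v\|\,Y^{1/2}\bigr)^{1/2}.
\end{align*}
Next, $\int_{-h}^0\dz^2v\dd z=-\dz v|_{\Gamma_b}$ and $\|\dz v\|_{\rL^2(\Gamma_b)}^2\le2\|\dz v\|\|\dz^2v\|$. Using $\|Lv\|\le C\|\nabla v\|\le CD$, we get
\[
|\langle G,\dz^2v\rangle|\le\|Lv\|\,\|\dz^2v\|+\|\nablaH p\|_{\rL^2(\T^2)}\|\dz v\|_{\rL^2(\Gamma_b)}\le CD^{3/2}\|\nabla v\|^{1/2}.
\]

Adding the three contributions, we arrive at
\[
Y'+\frac\nu2D^2\le CD^{3/2}\Bigl(\|\nabla v\|^2\bigl(1+\|v\|^2Y\bigr)\Bigr)^{1/4},
\]
and Young's inequality gives \eqref{eq:key}.
\end{proof}

\begin{prop}[Global wellposedness and decay]\label{prop:global}
Every maximal solution has $T_+=\infty$. If $\alpha<0$, then $v\in\E_\omega(\R_+)$ for all $\omega>s(A)$.
\end{prop}

\begin{proof}
Assume that $T_+<\infty$ or $\alpha<0$. By \eqref{eq:cancel} with $\psi=v$,
\[
\frac12\frac{\mathrm d}{\mathrm dt}\|v\|^2=\langle Av,v\rangle.
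\]
Hence $\|v(t)\|\le e^{\alpha t}\|v(0)\|$, and in either case $\|v\|$ is bounded and square integrable on $(0,T_+)$. The same identity and \eqref{eq:garding} then give $\int_0^{T_+}\|\nabla v\|^2\dd t<\infty$. By \eqref{eq:key} and Gronwall's inequality, $Y$ is bounded and $D^2$ is integrable on $(0,T_+)$. Finally, \eqref{eq:lady} and \eqref{eq:poincare} show that $[\dz v]^4\le CYD^2$. So Proposition~\ref{prop:criterion} applies. It rules out $T_+<\infty$ and gives the assertion for $\alpha<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We return to the notation $v=\vE+v_d$, where $v_d$ solves \eqref{eq:acp} with $v_d(0)=v_0-\vE\in V$. Global existence and uniqueness follow from Propositions~\ref{prop:local} and~\ref{prop:global}.

If $v_d\in\E_\omega(\R_+)$ with $\omega<0$, then \eqref{eq:decay} holds by the definition of the norm. Moreover $v_d\in\E(\R_+)$, and $v_d$ is continuous in $\rH^1$ and tends to zero. This gives \eqref{eq:class}.

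In case (a), we have $s(A)\le\alpha<0$, and Proposition~\ref{prop:global} gives $v_d\in\E_\omega(\R_+)$ for every $\omega\in(s(A),0)$.

In case (b), Proposition~\ref{prop:stable} provides $r$ and $M$ and shows that $v_d\in\E(\R_+)$. Then $[\dz v_d]_{\R_+}<\infty$ by \eqref{eq:bilinear}. Proposition~\ref{prop:criterion} gives $v_d\in\E_\omega(\R_+)$ for every $\omega\in(s(A),0)$.

In case (c), let $v_*$ be the solution from Proposition~\ref{prop:unstable} and put $\varepsilon:=\|v_*(0)\|_{\rH^1}$. Given $\delta>0$, choose $t_0>0$ with $\|v_*(-t_0)\|_{\rH^1}<\delta$ and set $v_0:=\vE+v_*(-t_0)$. By uniqueness, $v(t_0)-\vE=v_*(0)$.
\end{proof}

\begin{rem}[Convergence rate]
The theorem in \cite{Bin} asserts decay at some negative rate, and a remark following it identifies this rate with $s(A)$. A Jordan block on the line $\Re\lambda=s(A)$ would produce a polynomial factor already in the linear flow. The endpoint $\omega=s:=s(A)<0$ is allowed in \eqref{eq:decay} whenever the linear flow allows it, that is, whenever $\|e^{tA}a\|_{\rH^1}\le Ce^{st}\|a\|_{\rH^1}$ for all $a\in V$.

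To see this, fix $\omega\in(s,s/2)$. By \eqref{eq:mr} and \eqref{eq:bilinear},
\[
\sup_{0\le t\le1}\|v_d(n+t)-e^{tA}v_d(n)\|_{\rH^1}\le C\|v_d\|_{\E(n,n+1)}^2=O(e^{2\omega n}).
\]
Telescoping gives $\|v_d(n)\|_{\rH^1}=O\bigl(e^{sn}(1+\sum_{k<n}e^{(2\omega-s)k})\bigr)=O(e^{sn})$. The displayed bound extends this to all times.
\end{rem}

\appendix
\section{A formula for the Ekman spiral}\label{sec:app}

Identify $\R^2$ with $\mathbb C$, so that $v^\perp=iv$, and let $k^2=if/\nu_z$. Then \eqref{eq:ekman} reads $\dz^2\vE=k^2\vE$. Since $k^2$ is not a negative real number, $\cosh(kh)\ne0$. The unique solution is therefore
\[
\vE(z)=v_g\,\frac{\cosh(kz)}{\cosh(kh)}+\tau\,\frac{\sinh(k(z+h))}{k\cosh(kh)},
\]
which for $f=0$ is to be read as $v_g+\tau(z+h)$.

\end{document}
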